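\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Arithmetical completeness for semi-monodic quantified provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\IS}{\mathbf{I\Sigma_1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\QGL}{\mathbf{QGL}}
\newcommand{\QS}{\mathbf{QS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\typ}{\mathrm{typ}}
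\newcommand{\inh}{\mathrm{inh}}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Rfl}{\mathrm{Rfl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\last}{\mathrm{end}}

\begin{document}

\maketitle

\begin{abstract}
We extend Solovay's arithmetical completeness theorem to all quantified modal sentences in which every negative occurrence of $\Box$ has at most one free variable.
Such a sentence is a theorem of $\QGL$ if and only if $\PA$ proves it under every arithmetical interpretation and every $\Sigma_1$ definition of $\PA$.
The same holds for every $\Sigma_1$-sound recursively enumerable extension of $\IS$.
The theorem is sharp in two respects.
With two free variables under $\Box$, no recursively enumerable system is complete for $\PA$.
If the definition of the theory is fixed, then Vardanyan's $\Pi^0_2$-completeness theorem already holds for sentences in which $\Box$ is applied only to sentences.
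\end{abstract}

\section{Introduction}

Solovay's theorem \cite{Sol76} identifies the propositional modal principles of formalized provability.
If $T$ is a $\Sigma_1$-sound recursively enumerable extension of Peano Arithmetic $\PA$, then a modal formula is provable in $T$ under all arithmetical interpretations exactly when it is a theorem of $\GL$.
The answer depends neither on $T$ nor on the $\Sigma_1$ formula $\tau(v)$ that defines the axioms of $T$.

The natural candidate for an analogue in predicate logic is the quantified version $\QGL$ of $\GL$, but the analogue is false.
Let $\QPL_\tau(T)$ be the set of quantified modal sentences that $T$ proves under all arithmetical interpretations, when $\Box$ is read as provability from the axioms defined by $\tau(v)$.
Montagna \cite{Mon84} showed that $\QGL$ is incomplete for $\PA$ and that the logic changes with the theory.
Artemov \cite{Art86} showed that it also changes with $\tau(v)$.
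Vardanyan \cite{Var86} proved that the logic of $\PA$ is $\Pi^0_2$-complete, and Visser and de Jonge \cite{VD06} extended this to many other theories.
Kurahashi \cite{Kur22} examined how much of $T$ and $\tau(v)$ can be recovered from $\QPL_\tau(T)$.
For instance, an inclusion $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$ forces $T_1$ to prove that the two consistency statements are equivalent.

These results suggest separating the principles of provability in $T$ from the principles that reflect one particular description of $T$. We therefore put
\[
	\QPL_\ast(T) := \bigcap \{\QPL_\tau(T) \mid \tau(v) \text{ is a $\Sigma_1$ definition of } T\},
\]
and ask how much of Solovay's theorem survives for $\QPL_\ast(T)$ and for $\QPL_\tau(T)$.

Several positive results are known.
Artemov and Japaridze \cite{AJ90} embedded Kripke models with finite frames and finite domains into arithmetic, and obtained the decidability of the one-variable fragment.
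Kogure and Kurahashi \cite{KK26} have adapted their construction to other provability predicates.
Japaridze \cite{Jap90} found recursively enumerable fragments for theories containing all true $\Pi_1$ sentences.
Yavorsky \cite{Yav02} proved a completeness theorem, in which the theory is allowed to vary, for a language where $\Box$ binds all free variables (see also Hao and Tourlakis \cite{HT21}).
De Almeida Borges and Joosten \cite{BJ23} axiomatized the strictly positive fragment.

In this paper we locate the boundary in terms of the number of variables that are quantified into $\Box$.
We call a sentence \textit{semi-monodic} if each negative occurrence of $\Box$ in it has at most one free variable.
Nothing is required of the positive occurrences, the modal depth, the arities of the predicate symbols or the total number of variables.
The class contains classical predicate logic, the one-variable fragment and the monodic fragment of Wolter and Zakharyaschev \cite{WZ01}.
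It also contains the \textit{de dicto} sentences, in which $\Box$ is applied only to sentences.
For every $\Sigma_1$-sound recursively enumerable extension $T$ of $\IS$, we prove the following.
\begin{enumerate}
	\item A semi-monodic sentence belongs to $\QPL_\ast(T)$ if and only if $\QGL$ proves it (Theorem \ref{Main}). Solovay's second theorem, on true principles, also has a semi-monodic version (Theorem \ref{Truth}).
	\item On semi-monodic sentences that are guarded or use only two variables, every $\QPL_\tau(T)$ coincides with $\QGL$ and is decidable (Corollary \ref{Dec}).
	\item For every $\tau(v)$, the de dicto part of $\QPL_\tau(T)$ is $\Pi^0_2$-complete (Theorem \ref{DeDicto}).
	\item If $T$ extends $\PA$ and two free variables are allowed under $\Box$, then $\QPL_\ast(T)$ is $\Pi^0_2$-hard (Proposition \ref{Two}).
\end{enumerate}
Thus Vardanyan's theorem has two separate causes.
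One is the incompleteness of $T$ for $\Pi_1$ sentences. It needs no quantification into $\Box$, and it disappears when $\tau(v)$ is allowed to vary.
The other is Tennenbaum's theorem. It is insensitive to $\tau(v)$, and it needs two variables under a negative $\Box$.

Our proof of the first result combines a one-sided form of the quasimodel method of \cite{WZ01} with the arithmetized completeness theorem, which Yavorsky used for closed boxes.
From \cite{AJ90, Jap90} we take the idea of assigning numbers to the worlds of a Solovay function according to the time at which the function moves.
The third result uses a partially conservative sentence in the style of Guaspari \cite{Gua79} (see also Lindstr\"om \cite{Lin03}).
The fourth is Vardanyan's argument together with a reduction of arities.

\section{Preliminaries}

Throughout, $T$ and $T'$ are consistent recursively enumerable extensions of $\IS$ in the language $\{0, S, +, \times, <, =\}$.
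We use primitive recursive functions freely.
A sentence is \textit{true} if it holds in the standard model $\N$.
The theory $T$ is \textit{sound} if all its theorems are true, and \textit{$\Sigma_1$-sound} if all its $\Sigma_1$ theorems are true.
If $T$ is $\Sigma_1$-sound and $\pi$ is a true $\Pi_1$ sentence, then $T + \pi$ is $\Sigma_1$-sound.

A \textit{$\Sigma_1$ definition} of $T$ is a $\Sigma_1$ formula $\tau(v)$ that defines in $\N$ the set of G\"odel numbers of the axioms of $T$.
It determines the usual provability predicate $\PR_\tau(x)$, which we write as $\exists p\, \Prf_\tau(p, x)$ with $\Prf_\tau$ primitive recursive.
We call such a $p$ a \textit{$\tau$-proof} of $x$.
We write $\Box_\tau \varphi(\vec{x})$ for $\PR_\tau(\gdl{\varphi(\vec{\dot{x}})})$, so that the variables $\vec{x}$ remain free.
Also $\Diamond_\tau$ is $\neg \Box_\tau \neg$, and $\Con_\tau$ is $\neg \Box_\tau \bot$.

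\begin{fact}[See \cite{Boo93, HP93}]\label{DC}\leavevmode
\begin{enumerate}
	\item If $T \vdash \varphi(\vec{x})$, then $\IS \vdash \Box_\tau \varphi(\vec{x})$.
	\item $\IS \vdash \Box_\tau(\varphi(\vec{x}) \to \psi(\vec{x})) \to (\Box_\tau \varphi(\vec{x}) \to \Box_\tau \psi(\vec{x}))$.
	\item If $\varphi(\vec{x})$ is $\Sigma_1$, then $\IS \vdash \varphi(\vec{x}) \to \Box_\tau \varphi(\vec{x})$. \qed
\end{enumerate}
\end{fact}

The modal language has predicate symbols of all arities $n \geq 0$. It has no equality, constants or function symbols.
The operator $\Diamond$ abbreviates $\neg \Box \neg$.
Bound variables are renamed tacitly whenever a substitution requires it.

\begin{defn}
An \textit{arithmetical interpretation} $f$ assigns to each $n$-ary predicate symbol an arithmetical formula with $n$ free variables.
It extends to a translation $f_\tau$ of all modal formulas that commutes with connectives and quantifiers and sends $\Box$ to $\Box_\tau$.
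The set $\QPL_\tau(T)$ consists of the sentences $A$ such that $T \vdash f_\tau(A)$ for all $f$.
The set $\QPL_\ast(T)$ is the intersection of the $\QPL_\tau(T)$ over all $\Sigma_1$ definitions $\tau(v)$ of $T$.
\end{defn}

The logic $\QGL$ is classical predicate calculus in the modal language, together with the schemata $\Box(A \to B) \to (\Box A \to \Box B)$ and $\Box(\Box A \to A) \to \Box A$ and the rule of necessitation.
It proves
\[
	\Box A \to \Box \Box A, \quad \Diamond A \to \Diamond(A \land \Box \neg A), \quad \exists x \Box A \to \Box \exists x A, \quad \exists x \Diamond A \to \Diamond \exists x A.
\]
We write $\QS \vdash A$ if $\QGL \vdash R \to A$ for some conjunction $R$ of universal closures of formulas $\Box B \to B$.
If $\QGL \vdash A$, then $\IS \vdash f_\tau(A)$ for all $f$ and $\tau(v)$ (see \cite{Mon84, Boo93}).
Consequently, if $\QS \vdash A$ and $T$ is sound, then $f_\tau(A)$ is true.

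\begin{defn}
An occurrence of a subformula is \textit{negative} if it lies within an odd number of negations and antecedents of implications.
A sentence is
\begin{enumerate}
	\item \textit{de dicto} if no subformula $\Box B$ has a free variable;
	\item \textit{monodic} if every subformula $\Box B$ has at most one free variable;
	\item \textit{semi-monodic} if every negatively occurring subformula $\Box B$ has at most one free variable.
\end{enumerate}
\end{defn}

For example, $\forall x \forall y \Diamond P(x, y) \to \Diamond \forall x \forall y P(x, y)$ is semi-monodic but not monodic.

For a classical first-order sentence $\psi$, let $\Con(\psi)$ be the $\Pi_1$ sentence saying that $\psi$ is not refutable in predicate calculus.

\begin{fact}[Arithmetized completeness theorem (see {\cite[Section I.4]{HP93}})]\label{ACT}
Let $\psi$ be a first-order sentence without equality and function symbols, possibly with constants.
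There are arithmetical formulas defining a structure $N$, whose domain consists of all numbers, such that $\IS + \Con(\psi)$ proves $N \models \psi$. \qed
\end{fact}

Here $N \models \psi$ is the result of substituting the defining formulas into $\psi$.
For $N$ one takes the term model of the leftmost Henkin completion of $\psi$, with its terms enumerated primitive recursively.

Choose predicate symbols $P_Z, P_S, P_A, P_M, P_L, P_E$ for the graphs of $0, S, +, \times$ and for the relations $<$ and $=$.
Each arithmetical formula $\varphi$ has a relational translation $\varphi^\circ$ in these symbols.
An interpretation is \textit{natural} if it gives the six symbols their intended meanings.
Let $Q^\circ$ be the conjunction of the translated axioms of Robinson arithmetic and of the sentences saying that $P_E$ is a congruence and that $P_Z, P_S, P_A, P_M$ are graphs of total functions.
For a $\Sigma_1$ sentence $\sigma$, let $A_\sigma$ be the non-modal sentence $Q^\circ \land \neg \sigma^\circ$.

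\begin{lem}\label{Param}
Let $\sigma$ be a $\Sigma_1$ sentence.
\begin{enumerate}
	\item For every $f$, $\IS \vdash \sigma \to f_\tau(\Box \neg A_\sigma)$.
	\item For every natural $f$, $\IS \vdash f_\tau(A_\sigma) \leftrightarrow \neg \sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Reason in $\IS$ and assume $\sigma$.
By formalized $\Sigma_1$-completeness, Robinson arithmetic proves $\sigma$.
Translating the proof gives a derivation of $\neg A_\sigma$ in predicate calculus, and substituting $f$ into that derivation gives a derivation of $\neg f_\tau(A_\sigma)$.

2. For natural $f$, $\IS$ proves $f_\tau(Q^\circ)$ and $f_\tau(\sigma^\circ) \leftrightarrow \sigma$.
\end{proof}

\section{The arithmetical completeness theorem}

In this section we work with negation normal forms.
These are built from atomic formulas, negated atomic formulas, $\top$ and $\bot$ by $\land$, $\lor$, $\forall$, $\exists$, $\Box$ and $\Diamond$, where $\Diamond$ is now counted as a separate operator.
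A sentence in negation normal form is \textit{narrow} if each of its subformulas $\Box B$ has at most one free variable.
If $A$ is semi-monodic, then the negation normal form of $\neg A$ is narrow.

\subsection{Skeletons}

Fix a narrow sentence $H$.
Let $\Box B_1, \ldots, \Box B_k$ and $\Diamond C_1, \ldots, \Diamond C_l$ list its modal subformulas.
We write $B_i(x)$, where $x$ is a dummy variable if $B_i$ is a sentence.
We write $C_j(x_1, \ldots, x_{n_j})$, where $n_j$ is the number of free variables of $C_j$.
Add a new unary symbol $S_i$ for each $i$ and a new $n_j$-ary symbol $U_j$ for each $j$.

For a subformula $G$ of $H$, the non-modal formula $\overline{G}$ is obtained as follows.
Each outermost modal subformula $\Box B_i(y)$ is replaced by $S_i(y)$, or by $\exists x S_i(x)$ if $B_i$ is a sentence.
Each outermost modal subformula $\Diamond C_j(\vec{y})$ is replaced by $U_j(\vec{y})$.
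Conversely, for a non-modal formula $\theta$, let $\theta^\sharp$ result from substituting $\Box B_i$ for $S_i$ and $\Diamond C_j$ for $U_j$.
Then $\QGL \vdash (\overline{G})^\sharp \leftrightarrow G$, and $\QGL \vdash \theta^\sharp$ whenever $\theta$ is classically valid.

\begin{defn}
A \textit{type} is a set $t \subseteq \{1, \ldots, k\}$. Put
\[
	\typ_t(x) := \bigwedge_{i \in t} S_i(x) \land \bigwedge_{i \notin t} \neg S_i(x), \qquad
	\inh_t(x) := \bigwedge_{i \in t} \bigl(S_i(x) \land \overline{B_i}(x)\bigr).
\]
An element \textit{has type $t$} if it satisfies $\typ_t$, and \textit{inherits $t$} if it satisfies $\inh_t$.

A \textit{demand of arity $r$} is a tuple $d = (j, e, t_1, \ldots, t_r)$, where $1 \leq j \leq l$, the map $e \colon \{1, \ldots, n_j\} \to \{1, \ldots, r\}$ is surjective, and $t_1, \ldots, t_r$ are types.
Writing $\vec{x}_e$ for $x_{e(1)}, \ldots, x_{e(n_j)}$, put
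\begin{align*}
	\dem_d & := \exists x_1 \cdots \exists x_r \Bigl(U_j(\vec{x}_e) \land \bigwedge_{1 \leq i \leq r} \typ_{t_i}(x_i)\Bigr), \\
	\sol_d(x_1, \ldots, x_r) & := \overline{C_j}(\vec{x}_e) \land \bigwedge_{1 \leq i \leq r} \inh_{t_i}(x_i).
\end{align*}
Finally, let $\Rfl$ be $\bigwedge_{1 \leq i \leq k} \forall x (S_i(x) \to \overline{B_i}(x))$.
\end{defn}

There are finitely many types and demands.
The map $e$ records which arguments of $\Diamond C_j$ coincide.
Since $\QGL \vdash \typ_t(x)^\sharp \to \Box\, \inh_t(x)^\sharp$, the logic $\QGL$ proves
\begin{equation}\label{eqStep}
	(\exists x\, \typ_t)^\sharp \to \Box (\exists x\, \inh_t)^\sharp \quad \text{and} \quad \dem_d^\sharp \to \Diamond (\exists \vec{x}\, \sol_d)^\sharp.
\end{equation}

\begin{defn}
A \textit{skeleton} is a finite rooted tree $W$, with a classical structure $M_w$ for the extended language at each node $w$, that satisfies the following conditions.
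\begin{enumerate}
	\item The children of $w$ are indexed by the demands $d$ such that $M_w \models \dem_d$.
	\item If $v$ is the child of $w$ indexed by $d$, then $M_v \models \exists \vec{x}\, \sol_d$, and $M_v \models \exists x\, \inh_t$ for every type $t$ realized in $M_w$.
\end{enumerate}
It is a \textit{skeleton for $H$} if the structure at the root satisfies $\overline{H} \land \Rfl$.
\end{defn}

The structures $M_w$ may be infinite, and no maps between their domains are given.
Only the finitely many sentences in Clause 2 connect a node with its children.
This is what allows us to apply L\"ob's axiom to sentences in the next proof.

\begin{lem}\label{Exist}
Let $\theta$ be a non-modal sentence with $\QGL \nvdash \neg \theta^\sharp$.
Then $\theta$ holds at the root of some skeleton.
\end{lem}
\begin{proof}
Let $\Theta$ consist of $\theta$ and all the sentences $\exists x\, \typ_t$, $\exists x\, \inh_t$, $\dem_d$ and $\exists \vec{x}\, \sol_d$.
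A \textit{state} is a conjunction that contains, for each member of $\Theta$, either that sentence or its negation.
Call a modal sentence consistent if $\QGL$ does not refute it.
We prove the following claim by induction on the size of a set $Z$ of states.
\begin{quote}
If $s$ is a state and $s^\sharp \land \Box (\bigvee Z)^\sharp$ is consistent, then $s$ holds at the root of some skeleton.
\end{quote}
The lemma follows by taking for $Z$ the set of all states, and for $s$ a state containing $\theta$ such that $s^\sharp$ is consistent.

Since $s^\sharp$ is consistent, $s$ has a classical model $M$.
Let $d$ be a demand with $M \models \dem_d$.
Let $\gamma$ be the conjunction of $\exists \vec{x}\, \sol_d$ and the sentences $\exists x\, \inh_t$ for the types $t$ realized in $M$.
The sentence $\dem_d$ and the corresponding sentences $\exists x\, \typ_t$ are conjuncts of $s$.
So $\QGL \vdash s^\sharp \to \Diamond \gamma^\sharp$ by (\ref{eqStep}), and L\"ob's axiom gives
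\[
	\QGL \vdash s^\sharp \to \Diamond (\gamma^\sharp \land \Box \neg \gamma^\sharp).
\]
Let $Z_d$ be the set of states in $Z$ that contain all conjuncts of $\gamma$.
The states in $Z_d$ imply $\gamma$, and the other states in $Z$ imply $\neg \gamma$.
Using $\Box A \to \Box \Box A$, we obtain
\[
	\QGL \vdash s^\sharp \land \Box \Bigl(\bigvee Z\Bigr)^\sharp \to \Diamond \Bigl( \Bigl(\bigvee Z_d\Bigr)^\sharp \land \Box \Bigl(\bigvee (Z \setminus Z_d)\Bigr)^\sharp \Bigr).
\]
The antecedent is consistent. By necessitation, so is the sentence under $\Diamond$.
Hence there is $s_d \in Z_d$ such that $s_d^\sharp \land \Box (\bigvee (Z \setminus Z_d))^\sharp$ is consistent.
As $Z_d$ is not empty, the induction hypothesis yields a skeleton whose root satisfies $s_d$, and therefore $\gamma$.

Put $M$ at a new root, and attach these skeletons as its children, one for each $d$.
The result is the required skeleton.
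\end{proof}

\begin{lem}\label{Roots}
Let $F$ be a narrow sentence.
\begin{enumerate}
	\item If $\QS \nvdash \neg F$, then there is a skeleton for $F$.
	\item If $\QGL \nvdash \neg F$, then there is a skeleton for $\Diamond F$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Take $H = F$ and apply Lemma \ref{Exist} to $\overline{F} \land \Rfl$.

2. Take $H = \Diamond F$, and let $U_j$ be the nullary symbol associated with $\Diamond F$.
By Lemma \ref{Exist}, $\overline{F}$ holds at the root of a skeleton.
Add a new root below it. Give the new root a one-element structure in which $U_j$ is true and all other new symbols are false.
This structure satisfies $\overline{H} \land \Rfl$ and realizes only the empty type.
It satisfies $\dem_d$ for just one demand $d$, and for that demand $\sol_d$ is $\overline{F}$.
So we have a skeleton for $H$.
\end{proof}

\subsection{Embedding skeletons into arithmetic}

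Fix a skeleton $W$ for $H$.
We name finitely many elements of each $M_w$ by new constants.
\begin{itemize}
	\item For each type $t$ realized in $M_w$, the constant $o_{w, t}$ names an element of type $t$.
	\item Suppose that $w$ is the child of $u$ indexed by a demand $d$ of arity $r$. For each type $t$ realized in $M_u$, the constant $b_{w, t}$ names an element inheriting $t$. The constants $c_{w, 1}, \ldots, c_{w, r}$ name a tuple satisfying $\sol_d$.
\end{itemize}
The \textit{description} $\psi_w$ of $w$ is the conjunction of the following sentences, all of which hold in $M_w$:
\begin{itemize}
	\item for each sentence $\exists x\, \typ_t$ or $\dem_d$, either it or its negation;
	\item for each constant, the sentence stating its type;
	\item the sentences $\inh_t(b_{w, t})$ and $\sol_d(c_{w, 1}, \ldots, c_{w, r})$ just mentioned, if $w$ is not the root;
	\item $\overline{H} \land \Rfl$, if $w$ is the root.
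\end{itemize}
Let $\pi_W$ be the true $\Pi_1$ sentence $\bigwedge_{w \in W} \Con(\psi_w)$.
The goal of this subsection is the following proposition.

\begin{prop}\label{Embed}
If $T$ is $\Sigma_1$-sound and $T \vdash \pi_W$, then for every $\Sigma_1$ definition $\tau(v)$ of $T$ there is an arithmetical interpretation $f$ such that $f_\tau(H)$ is true.
\end{prop}

Fix such $T$ and $\tau(v)$.
By Fact \ref{ACT}, choose arithmetically defined structures $N_w$ such that $\IS + \pi_W$ proves $N_w \models \psi_w$ for all $w \in W$.

We run a Solovay function on an infinitely branching version of $W$.
A \textit{path} is a finite sequence $((w_1, \vec{a}_1), \ldots, (w_n, \vec{a}_n))$ with the following properties.
The node $w_1$ is a child of the root, and each $w_{i+1}$ is a child of $w_i$.
Each $\vec{a}_i$ is a tuple of distinct numbers whose length is the arity of the demand indexing $w_i$.
The empty path is denoted by $\varepsilon$.
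We write $\last(\nu)$ for the last node of a path $\nu$, and let $\last(\varepsilon)$ be the root.
The symbols $\sqsubseteq$ and $\sqsubset$ stand for extension and proper extension of paths.

By the recursion theorem, define a primitive recursive function $h$ as follows.
Let $h(0) = \varepsilon$.
Let $h(p+1)$ be the least path $\mu \leq p$ such that $h(p) \sqsubset \mu$ and the sentence $\ell \neq \overline{\mu}$ has a $\tau$-proof $\leq p$.
If there is no such path, let $h(p+1) = h(p)$.
Here $\ell = \mu$ abbreviates $\exists p\, \forall q \geq p\; h(q) = \mu$.

\begin{lem}\label{Sol}
Clauses 1--3 are provable in $\IS$, and Clause 4 is true.
\begin{enumerate}
	\item The limit $\ell$ exists, and $h(a) \sqsubseteq \ell$ for all $a$.
	\item For all paths $\nu$ and $\mu$, if $\ell = \nu$ and $\nu \sqsubset \mu$, then $\Diamond_\tau (\ell = \mu)$.
	\item For all paths $\nu$, if $\ell = \nu$ and $\nu \neq \varepsilon$, then $\Box_\tau (\nu \sqsubset \ell)$.
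	\item $\ell = \varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The function $h$ is monotone, and the lengths of paths are bounded by the height of $W$.

2. If $\ell \neq \overline{\mu}$ had a $\tau$-proof, then $h$ would eventually leave $\nu$.

3. The function $h$ reached $\nu$ because of a $\tau$-proof, so $\Box_\tau(\ell \neq \nu)$.
Also $\Box_\tau \exists p\, (h(p) = \nu)$ by Fact \ref{DC}.3, and hence $\Box_\tau (\nu \sqsubseteq \ell)$.

4. Suppose that the limit is $\nu \neq \varepsilon$.
By Clause 3, $T$ proves the $\Sigma_1$ sentence $\exists p\, (\overline{\nu} \sqsubset h(p))$.
This sentence is false, contrary to $\Sigma_1$-soundness.
\end{proof}

We next map the numbers onto the structure $N_{\last(\ell)}$.
The structures $N_w$ need not be recursive, and their relations need not be preserved under $\Box_\tau$.
It is enough that the \emph{type} of the image of each number be primitive recursive in the path.

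For each $w$, use a pairing function to fix a primitive recursive map $a \mapsto (t_w(a), y_w(a))$ with two properties.
First, $t_w(a)$ is always a type realized in $M_w$.
Second, provably in $\IS$, each pair of such a type and a number is the value of arbitrarily large $a$.

For a path $\nu$ and a number $a$ with $h(a) \sqsubseteq \nu$, define a type $\tp(\nu, a)$, realized in $M_{\last(\nu)}$, by recursion on $\nu$.
If $h(a) = \nu$, let $\tp(\nu, a) = t_{\last(\nu)}(a)$.
Otherwise write $\nu = \mu^\frown (v, (a_1, \ldots, a_r))$, so that $h(a) \sqsubseteq \mu$.
Let $(j, e, t_1, \ldots, t_r)$ be the demand indexing $v$, and let $t = \tp(\mu, a)$. Put
\[
	\kappa(\nu, a) := \begin{cases} c_{v, i} & \text{if $a = a_i$ and $t = t_i$ for some $i$,} \\ b_{v, t} & \text{otherwise,} \end{cases}
\]
and let $\tp(\nu, a)$ be the type of the constant $\kappa(\nu, a)$ in $M_v$.
In both cases $\psi_v$ implies that $\kappa(\nu, a)$ inherits $t$.
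In particular $\tp(\mu, a) \subseteq \tp(\nu, a)$, so types increase along a path.
The functions $\tp$ and $\kappa$ are primitive recursive, and these properties are provable in $\IS$.

Now work in $\IS + \pi_W$, and let $w = \last(\ell)$. Define $g(a) \in N_w$ as follows.
\begin{itemize}
	\item If $h(a) \sqsubset \ell$, then $g(a)$ is the value of $\kappa(\ell, a)$ in $N_w$.
	\item If $h(a) = \ell$ and $y_w(a)$ has type $t_w(a)$ in $N_w$, then $g(a) = y_w(a)$.
	\item In the remaining case, $g(a)$ is the value of $o_{w, t_w(a)}$ in $N_w$.
\end{itemize}
Since $N_w \models \psi_w$, the element $g(a)$ has type $\tp(\ell, a)$.
Moreover $g$ is surjective.
Indeed, the type $t$ of any $y \in N_w$ is realized in $M_w$, again by $\psi_w$.
So there is an $a$ with $h(a) = \ell$ and $(t_w(a), y_w(a)) = (t, y)$, and then $g(a) = y$.

Finally, define the interpretation $f$ on the predicate symbols of $H$ by
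\[
	f(P)(\vec{x}) := \bigvee_{w \in W} \bigl(\last(\ell) = w \land N_w \models P(g(\vec{x}))\bigr),
\]
where $g$ is applied to each coordinate. On other symbols $f$ is arbitrary.

\begin{lem}\label{TL}
For every subformula $G(\vec{x})$ of $H$ and every $w \in W$,
\[
	\IS + \pi_W \vdash \last(\ell) = w \land N_w \models \overline{G}(g(\vec{x})) \to f_\tau(G)(\vec{x}).
\]
\end{lem}
\begin{proof}
We use induction on $G$, for all $w$ simultaneously.
The cases of literals, $\top$, $\bot$, $\land$, $\lor$ and $\forall$ are immediate.
The case of $\exists$ follows from the surjectivity of $g$.
For the modal cases, recall that $T$ contains $\IS + \pi_W$. By Fact \ref{DC}.1, theorems of the latter theory may therefore be used under $\Box_\tau$.

\textit{The case $G = \Box B_i$.}
We first show that $\IS + \pi_W$ proves the following statement.
\begin{quote}
$(\ast)$ If $h(a) \sqsubseteq \nu$ and $i \in \tp(\nu, a)$, and either $\nu \sqsubset \ell$ or $\nu = \ell = \varepsilon$, then $f_\tau(B_i)(a)$.
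\end{quote}
If $\nu \sqsubset \ell$, write $\ell = \mu^\frown (v, \vec{a})$.
Then $\nu \sqsubseteq \mu$, so $i \in \tp(\mu, a)$.
The element $g(a)$ is the value of $\kappa(\ell, a)$, which inherits $\tp(\mu, a)$.
Thus $N_v \models \overline{B_i}(g(a))$.
If $\nu = \ell = \varepsilon$, then $g(a)$ satisfies $S_i$ in the structure at the root, and so it satisfies $\overline{B_i}$ by $\Rfl$.
In both cases the induction hypothesis gives $f_\tau(B_i)(a)$. This proves $(\ast)$.

Now reason in $\IS + \pi_W$.
Suppose that $\ell = \nu$, $\last(\nu) = w$ and $N_w \models S_i(g(a))$.
(If $B_i$ is a sentence, the hypothesis is $N_w \models \exists x S_i(x)$, and we obtain such an $a$ by surjectivity.)
Then $h(a) \sqsubseteq \nu$ and $i \in \tp(\nu, a)$.
These facts are primitive recursive, so they hold under $\Box_\tau$.
We also have $\Box_\tau(\nu \sqsubset \ell \lor \nu = \ell = \varepsilon)$.
This is trivial if $\nu = \varepsilon$, and otherwise it follows from Lemma \ref{Sol}.3.
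Applying $(\ast)$ under $\Box_\tau$, we conclude $\Box_\tau f_\tau(B_i)(a)$.

\textit{The case $G = \Diamond C_j$.}
Let $v$ be a node indexed by a demand $d = (j, e, t_1, \ldots, t_r)$.
Then $\IS + \pi_W$ proves the following statement.
\begin{quote}
$(\ast\ast)$ If $\ell = \nu^\frown (v, (a_1, \ldots, a_r))$, and $h(a_i) \sqsubseteq \nu$ and $\tp(\nu, a_i) = t_i$ for all $i$, then $f_\tau(C_j)(\vec{a}_e)$.
\end{quote}
Indeed, the $a_i$ are distinct, so $g(a_i)$ is the value of $c_{v, i}$ for each $i$.
Then $N_v \models \overline{C_j}(g(\vec{a}_e))$ by $\psi_v$, and the induction hypothesis applies.

Now reason in $\IS + \pi_W$.
Suppose that $\ell = \nu$, $\last(\nu) = w$ and $N_w \models U_j(g(\vec{x}))$.
Let $a_1, \ldots, a_r$ list the numbers in $\vec{x}$ without repetition, and choose $e$ with $\vec{x} = \vec{a}_e$.
Put $t_i = \tp(\nu, a_i)$ and $d = (j, e, t_1, \ldots, t_r)$.
There are only finitely many possibilities for $d$, and we treat each of them separately.
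The elements $g(a_1), \ldots, g(a_r)$ witness $N_w \models \dem_d$.
Since $\psi_w$ decides $\dem_d$, this sentence holds in $M_w$. So $w$ has a child $v$ indexed by $d$.

Let $\mu = \nu^\frown (v, (a_1, \ldots, a_r))$.
The primitive recursive facts $h(a_i) \sqsubseteq \nu$ and $\tp(\nu, a_i) = t_i$ hold under $\Box_\tau$.
Therefore $(\ast\ast)$ gives $\Box_\tau(\ell = \mu \to f_\tau(C_j)(\vec{x}))$.
By Lemma \ref{Sol}.2 we have $\Diamond_\tau(\ell = \mu)$, and hence $\Diamond_\tau f_\tau(C_j)(\vec{x})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Embed}]
The description of the root contains $\overline{H}$.
By Lemma \ref{TL}, $\IS + \pi_W$ proves $\ell = \varepsilon \to f_\tau(H)$.
The theory $\IS + \pi_W$ is sound, and $\ell = \varepsilon$ is true by Lemma \ref{Sol}.4.
So $f_\tau(H)$ is true.
\end{proof}

\subsection{The main theorem and its consequences}

Proposition \ref{Embed} needs the additional axiom $\pi_W$.
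The next lemma shows that, as far as unprovability is concerned, such an axiom can be hidden in the definition of the theory.

\begin{lem}\label{Hide}
Let $\tau(v)$ be a $\Sigma_1$ definition of $T$, let $\pi$ be a sentence, and let $\tau_1(v)$ be $\tau(v) \lor v = \gdl{\pi}$.
If $A \notin \QPL_{\tau_1}(T + \pi)$, then $A \notin \QPL_\ast(T)$.
\end{lem}
\begin{proof}
Choose $f$ such that the theory $T + \pi + \neg f_{\tau_1}(A)$ is consistent.
By G\"odel's theorem it fails to prove some true $\Pi_1$ sentence. So it is consistent with a false $\Sigma_1$ sentence $\sigma$.
Let $\tau_2(v)$ be $\tau(v) \lor (v = \gdl{\pi} \land \sigma)$.
Since $\sigma$ is false, $\tau_2(v)$ is a $\Sigma_1$ definition of $T$.

We show by induction on $B$ that $\IS + \sigma \vdash f_{\tau_1}(B) \leftrightarrow f_{\tau_2}(B)$.
Only the step from $B$ to $\Box B$ needs an argument.
By the induction hypothesis and Fact \ref{DC}.1, $\IS \vdash \Box_{\tau_1}(\sigma \to (f_{\tau_1}(B) \leftrightarrow f_{\tau_2}(B)))$.
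The theory $\IS + \sigma$ proves $\Box_{\tau_1} \sigma$, and it also proves $\forall x (\PR_{\tau_1}(x) \leftrightarrow \PR_{\tau_2}(x))$.
Hence it proves $\Box_{\tau_1} f_{\tau_1}(B) \leftrightarrow \Box_{\tau_2} f_{\tau_2}(B)$.

It follows that $T + \sigma + \neg f_{\tau_2}(A)$ is consistent. Thus $A \notin \QPL_{\tau_2}(T)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{Main}
Let $T$ be $\Sigma_1$-sound and let $A$ be a semi-monodic sentence.
The following are equivalent:
\begin{enumerate}
	\item $\QGL \vdash A$.
	\item $A \in \QPL_\ast(T)$.
	\item For every true $\Pi_1$ sentence $\pi$, there are a $\Sigma_1$-sound theory $T'$ proving $\pi$ and a $\Sigma_1$ definition $\tau'(v)$ of $T'$ such that $A \in \QPL_{\tau'}(T')$.
\end{enumerate}
\end{thm}
\begin{proof}
Clause 1 implies Clauses 2 and 3 by the arithmetical soundness of $\QGL$.

Suppose $\QGL \nvdash A$, and let $F$ be the negation normal form of $\neg A$.
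By Lemma \ref{Roots}.2 there is a skeleton $W$ for $\Diamond F$.
Let $T'$ be any $\Sigma_1$-sound theory proving $\pi_W$, and let $\tau'(v)$ be any $\Sigma_1$ definition of it.
By Proposition \ref{Embed}, $f_{\tau'}(\Diamond F)$ is true for some $f$.
This says that $T' \nvdash f_{\tau'}(A)$.
So Clause 3 fails for $\pi_W$.
In particular we may take $T' = T + \pi_W$, and then Clause 2 fails by Lemma \ref{Hide}.
\end{proof}

The assumption on $T$ is necessary.

\begin{prop}
If $T$ is not $\Sigma_1$-sound, then $\QPL_\ast(T)$ contains a de dicto sentence that $\QGL$ does not prove.
\end{prop}
\begin{proof}
Let $\sigma$ be a false $\Sigma_1$ theorem of $T$.
By Lemma \ref{Param}.1, $\Box \neg A_\sigma \in \QPL_\ast(T)$.
Under a natural interpretation in which $\Box$ is provability in $\IS$, this sentence says that $\IS \vdash \sigma$, which is false.
Hence $\QGL$ does not prove it.
\end{proof}

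The set of always true quantified principles of provability in $\PA$ is not arithmetical (Artemov \cite{Art85}).
For semi-monodic sentences, the principles common to all sound theories are the expected ones.

\begin{thm}\label{Truth}
For every semi-monodic sentence $A$, the following are equivalent:
\begin{enumerate}
	\item $\QS \vdash A$.
	\item The sentence $f_\tau(A)$ is true for every sound $T$, every $\Sigma_1$ definition $\tau(v)$ of $T$ and every $f$.
\end{enumerate}
\end{thm}
\begin{proof}
We have already noted that Clause 1 implies Clause 2.
If $\QS \nvdash A$, then Lemma \ref{Roots}.1 gives a skeleton $W$ for the negation normal form of $\neg A$.
Apply Proposition \ref{Embed} to the sound theory $\IS + \pi_W$.
\end{proof}

If $\IS$ proves $\pi_W$, then neither the theory nor its definition has to vary.
This happens over first-order fragments with the finite model property.
Call a modal formula \textit{guarded} if each quantifier in it either is applied to a formula with at most one free variable, or occurs in a subformula $\exists \vec{y}(\alpha \land B)$ or $\forall \vec{y} (\alpha \to B)$, where $\alpha$ is atomic and contains all free variables of $B$.

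\begin{cor}\label{Dec}
Let $\mathcal{C}$ be one of the following classes:
\begin{enumerate}
	\item the semi-monodic sentences with at most two variables;
	\item the guarded semi-monodic sentences;
	\item the monodic sentences whose predicate symbols have arity at most one.
\end{enumerate}
Let $T$ be $\Sigma_1$-sound and let $\tau(v)$ be any $\Sigma_1$ definition of $T$.
Then a sentence in $\mathcal{C}$ belongs to $\QPL_\tau(T)$ if and only if $\QGL$ proves it. The set of these sentences is decidable.
\end{cor}
\begin{proof}
Let $A \in \mathcal{C}$ with $\QGL \nvdash A$, and take $F$ and $W$ as in the proof of Theorem \ref{Main}.
We check that each description $\psi_w$ has a finite model.

In the first case every demand has arity at most two.
After the constants are replaced by unary predicates denoting singletons, $\psi_w$ can be written with two variables and equality. It therefore has a finite model by Mortimer \cite{Mor75}.

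In the second case regard the constants as free variables.
The sentences $\dem_d$ are guarded by the atoms $U_j(\vec{x}_e)$, and quantifiers over formulas with one free variable can be guarded by $x = x$.
So $\psi_w$ is equivalent to a guarded first-order formula. It has a finite model by Gr\"adel \cite{Gra99}.

In the third case $\psi_w$ is a sentence of monadic logic, which has the finite model property.

The theory $\IS$ proves the consistency of every sentence with a finite model.
Hence $T \vdash \pi_W$, and Proposition \ref{Embed} gives $A \notin \QPL_\tau(T)$.

Replacing each $M_w$ by a finite model of $\psi_w$ gives another skeleton for $\Diamond F$.
Conversely, the existence of any skeleton for $\Diamond F$ implies $\QGL \nvdash A$, by Proposition \ref{Embed} and soundness.
Thus a sentence of $\mathcal{C}$ is unprovable in $\QGL$ exactly when there is such a skeleton with finite structures.
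This condition is recursively enumerable, and so is provability in $\QGL$.
\end{proof}

\section{Limits of the completeness theorem}

In this section we show that Theorem \ref{Main} fails, for $\QGL$ and for every other recursively enumerable system, if we fix the definition of the theory or admit a second free variable.

\subsection{A fixed definition}

We need the Friedman--Goldfarb--Harrington theorem (see Visser \cite{Vis05}) in the following form.

\begin{lem}\label{FGH}
From a $\Sigma_1$ sentence $\sigma$ one can compute a $\Sigma_1$ sentence $\sigma^\ast$ such that $\IS$ proves
\[
	\sigma \to \sigma^\ast \lor \Box_\tau \bot \qquad \text{and} \qquad \Box_\tau \sigma^\ast \leftrightarrow \sigma \lor \Box_\tau \bot.
\]
\end{lem}
\begin{proof}
By the fixed point lemma, let $\sigma^\ast$ say that $\sigma$ has a witness $x$ such that $\sigma^\ast$ has no $\tau$-proof $\leq x$.
Let $\sigma^\dagger$ say that $\sigma^\ast$ has a $\tau$-proof $p$ such that $\sigma$ has no witness $< p$.
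Reason in $\IS$.
The $\Sigma_1$ sentence $\sigma^\dagger$ implies $\neg \sigma^\ast$, so it implies $\Box_\tau \neg \sigma^\ast$. It also implies $\Box_\tau \sigma^\ast$, and hence $\Box_\tau \bot$.
Each of $\sigma$ and $\Box_\tau \sigma^\ast$ implies $\sigma^\ast \lor \sigma^\dagger$.
Finally, $\sigma^\ast$ implies both $\sigma$ and $\Box_\tau \sigma^\ast$.
The two claims follow.
\end{proof}

Let $q$ be a nullary predicate symbol. For a non-modal sentence $A$, put
\[
	V(A) := \Box(\Box q \land \Diamond \top \to \Diamond A) \to \Box(\Box q \to \Box \bot).
\]
This is a de dicto sentence of modal depth two.

\begin{thm}\label{DeDicto}
Let $T$ be $\Sigma_1$-sound and let $\tau(v)$ be any $\Sigma_1$ definition of $T$.
The set of non-modal sentences $A$ such that $V(A) \in \QPL_\tau(T)$ is $\Pi^0_2$-complete.
In particular, the de dicto part of $\QPL_\tau(T)$ is $\Pi^0_2$-complete.
\end{thm}
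\begin{proof}
Both sets are $\Pi^0_2$ by the definition of $\QPL_\tau(T)$.
Given a $\Delta_0$ formula $\delta(x, y)$, we compute $A$ such that $V(A) \in \QPL_\tau(T)$ if and only if $\forall x \exists y\, \delta(x, y)$ is true.

We describe a primitive recursive procedure that builds a list of $\Sigma_1$ sentences and may stop.
By the recursion theorem, it may refer to the following $\Sigma_1$ sentences, the first of which uses the $\Sigma_1$ truth definition:
\begin{itemize}
	\item $\sigma$ says that some sentence put on the list is true;
	\item $\beta_n$ says that the procedure stops, and that the list then has exactly $n$ members.
\end{itemize}
The list is initially empty.
Suppose that the procedure has not stopped before stage $s$, and that the list has $n$ members.
If $\Con_\tau \to \neg \beta_n$ has a $\tau$-proof $\leq s$, the procedure stops for good.
Otherwise it adds every $\Sigma_1$ sentence $\rho$ with $\gdl{\rho} \leq s$ that is not yet on the list and satisfies both of these conditions:
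\begin{enumerate}
	\item[(i)] $\forall x \leq \gdl{\rho}\, \exists y \leq s\; \delta(x, y)$;
	\item[(ii)] $\rho \land \Con_\tau \to \neg \sigma$ has a $\tau$-proof $\leq s$.
\end{enumerate}
If the procedure stops with $n$ members, then $\beta_n$ is true. We then have both $\Box_\tau \beta_n$ and $\Box_\tau(\Con_\tau \to \neg \beta_n)$.
Hence
\begin{equation}\label{eqStop}
	\IS \vdash \text{``the procedure stops''} \to \Box_\tau \neg \Con_\tau.
\end{equation}
Let $A$ be $A_{\sigma^\ast}$.
By Lemmas \ref{Param} and \ref{FGH},
\begin{align}
	\IS & \vdash f_\tau(\Diamond A) \to \neg \sigma && \text{for every } f, \label{eqAll} \\
	\IS & \vdash f_\tau(\Diamond A) \leftrightarrow \neg \sigma \land \Con_\tau && \text{for every natural } f. \label{eqNat}
\end{align}

Suppose first that $\forall x \exists y\, \delta(x, y)$ is true.
Let $f$ be arbitrary, and let $\rho$ be the $\Sigma_1$ sentence $f_\tau(\Box q)$.
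Condition (i) for this $\rho$ holds at some standard stage, so $\IS$ proves that it holds at all later stages.
Reason in $\IS$, and assume the antecedent of $f_\tau(V(A))$.
By (\ref{eqAll}) we have $\Box_\tau(\rho \land \Con_\tau \to \neg \sigma)$.
If the procedure stops, then $\Box_\tau \neg \Con_\tau$ by (\ref{eqStop}).
If it does not stop, then $\rho$ is eventually put on the list.
This is a $\Sigma_1$ fact, so $\Box_\tau(\rho \to \sigma)$.
In either case we obtain $\Box_\tau(\rho \to \neg \Con_\tau)$, which is the consequent of $f_\tau(V(A))$.
Therefore $V(A) \in \QPL_\tau(T)$.

Suppose next that $\forall x \exists y\, \delta(x, y)$ is false.
Since $T$ is $\Sigma_1$-sound, $T \nvdash \neg \Con_\tau$. By (\ref{eqStop}), the procedure never stops in $\N$.
Only finitely many sentences ever satisfy (i), so the list is eventually constant, say $\rho_1, \ldots, \rho_n$.
As the procedure does not stop,
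\begin{equation}\label{eqBeta}
	T \nvdash \beta_n \to \neg \Con_\tau.
\end{equation}
The theory $\IS$ verifies that the list is $\rho_1, \ldots, \rho_n$ at a certain standard stage, and that the list can only grow.
So it proves $\beta_n \land \sigma \to \rho_1 \lor \cdots \lor \rho_n$.
By (ii), $T \vdash \rho_i \land \Con_\tau \to \neg \sigma$ for each $i$.
Thus $T \vdash \beta_n \land \Con_\tau \to \neg \sigma$.

Take a natural $f$ with $f(q) = \beta_n^\ast$.
By Lemma \ref{FGH}, $f_\tau(\Box q)$ is provably equivalent to $\beta_n \lor \neg \Con_\tau$.
By (\ref{eqNat}), $T$ proves $f_\tau(\Box q \land \Diamond \top \to \Diamond A)$, and hence it proves the antecedent of $f_\tau(V(A))$.
The consequent is a false $\Sigma_1$ sentence by (\ref{eqBeta}), so $T$ does not prove it.
Therefore $V(A) \notin \QPL_\tau(T)$.
\end{proof}

Combining this with Theorem \ref{Main}, we find that the dependence on the theory discovered by Montagna and the dependence on the definition discovered by Artemov are both witnessed by a single de dicto sentence.

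\begin{cor}
Let $T$ be $\Sigma_1$-sound and let $\tau(v)$ be a $\Sigma_1$ definition of $T$.
There are a de dicto sentence $A \in \QPL_\tau(T)$ and a true $\Pi_1$ sentence $\pi$ with the following properties:
\begin{enumerate}
	\item $A \notin \QPL_{\tau'}(T)$ for some $\Sigma_1$ definition $\tau'(v)$ of $T$;
	\item $A \notin \QPL_{\tau'}(T')$ whenever $T'$ is $\Sigma_1$-sound, $T' \vdash \pi$, and $\tau'(v)$ is a $\Sigma_1$ definition of $T'$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{DeDicto}, the de dicto part of $\QPL_\tau(T)$ is not recursively enumerable.
So it contains a sentence that $\QGL$ does not prove. Apply Theorem \ref{Main} to that sentence.
\end{proof}

\subsection{Two free variables}

For a predicate symbol $P$, let $\D(P)$ be
\[
	\forall \vec{x} \bigl( (P(\vec{x}) \to \Box P(\vec{x})) \land (\neg P(\vec{x}) \to \Box \neg P(\vec{x})) \bigr).
\]
Let $\D$ be the conjunction of $\D(P)$ over the six symbols $P_Z, P_S, P_A, P_M, P_L, P_E$.
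For an interpretation $f$, let $R_f(x, y)$ say that there is a sequence $s_0, \ldots, s_x$ ending in $y$ such that $f(P_Z)(s_0)$ holds and $f(P_S)(s_i, s_{i+1})$ holds for all $i < x$.

\begin{fact}[Artemov's Lemma (see {\cite[Chapter 17]{Boo93}} and {\cite[Section 2]{Kur22}})]\label{AL}
There is a theorem $\chi$ of $\PA$ with the following property.
For all $T$ extending $\PA$, all $\Sigma_1$ definitions $\tau(v)$ of $T$ and all $f$, the theory $\PA + f_\tau(\Diamond \top \land \D \land \chi^\circ)$ proves $\forall x \exists y R_f(x, y)$ and $\forall y \exists x R_f(x, y)$.
For every arithmetical formula $\varphi(\vec{x})$, it also proves
\[
	\bigwedge_i R_f(x_i, y_i) \to \bigl(\varphi(\vec{x}) \leftrightarrow f_\tau(\varphi^\circ)(\vec{y})\bigr).
\]
\qed
\end{fact}

\begin{prop}\label{Two}
Let $T$ be a $\Sigma_1$-sound extension of $\PA$.
The set of sentences in $\QPL_\ast(T)$ in which every subformula $\Box B$ has at most two free variables is $\Pi^0_2$-hard.
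\end{prop}
\begin{proof}
Take new binary symbols $P_1, P_2, P_A', P_M'$ and a new unary symbol $G$.
Let $E$ be the conjunction of the universal closures of the following formulas, where $K$ ranges over $\{A, M\}$:
\begin{align*}
	& \exists u (P_1(u, x) \land P_2(u, y)), \\
	& P_1(u, x) \land P_2(u, y) \to (P_K(x, y, z) \leftrightarrow P_K'(u, z)), \\
	& P_E(x, y) \to (G(x) \leftrightarrow G(y)).
\end{align*}
Let $J$ be the conjunction of $\Diamond \top$, $\chi^\circ$, $E$, $\Box E$ and the sentences $\D(P)$ for all the old and new symbols except $P_A$ and $P_M$.
Each $\Box$ in $J$ has at most two free variables.

We have $\QGL \vdash J \to \D$.
Indeed, given $x, y, z$, choose $u$ with $P_1(u, x) \land P_2(u, y)$.
This conjunction and the truth value of $P_K'(u, z)$ are preserved under $\Box$.
By $E$ and $\Box E$, the truth value of $P_K(x, y, z)$ is preserved too.

Let $\upsilon(z, x)$ be a universal $\Sigma_1$ formula.
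Given a $\Delta_0$ formula $\delta(x, y)$, let $\theta(z)$ be $\forall x \leq z\, \exists y\, \delta(x, y)$, and consider the sentence
\[
	X := J \to \exists z \bigl(\theta^\circ(z) \land \forall y (G(y) \leftrightarrow \upsilon^\circ(z, y))\bigr).
\]
We show that $X \in \QPL_\ast(T)$ if and only if $\forall x \exists y\, \delta(x, y)$ is true.

Suppose that it is true, and fix $\tau(v)$ and $f$.
In $\PA + f_\tau(J)$, each of $f(P_Z)$, $f(P_S)$ and $f(G)$ is equivalent to the $\Sigma_1$ formula obtained by prefixing $\Box_\tau$.
So there is a number $n$ such that this theory proves
\[
	\upsilon(\overline{n}, x) \leftrightarrow \exists y (R_f(x, y) \land f(G)(y)).
\]
The sentence $\theta(\overline{n})$ is equivalent to a true $\Sigma_1$ sentence, so $\PA$ proves it.
Reason in $\PA + f_\tau(J)$, and choose $z$ with $R_f(\overline{n}, z)$.
Then $f_\tau(\theta^\circ)(z)$ by Fact \ref{AL}.
Given $y$, choose $x$ with $R_f(x, y)$.
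By Fact \ref{AL} for equality, any $y'$ with $R_f(x, y')$ satisfies $f(P_E)(y, y')$.
By the last conjunct of $E$, it follows that $f(G)(y)$ is equivalent to $\upsilon(\overline{n}, x)$.
By Fact \ref{AL} once more, the latter is equivalent to $f_\tau(\upsilon^\circ)(z, y)$.
Thus $\PA \vdash f_\tau(X)$.

Suppose now that $\forall y \neg \delta(\overline{m}, y)$ is true for some $m$.
Let $f$ be natural, with $P_1, P_2, P_A', P_M'$ interpreted in the obvious way through a pairing function.
Let $f(G)$ list the elements of the finite set $\{i < m \mid \N \models \neg \upsilon(\overline{i}, \overline{i})\}$.
For any $\tau(v)$, the theory $\PA + \Con_\tau$ proves $f_\tau(J)$.
Let $\pi$ be the true $\Pi_1$ sentence asserting $\forall y \neg \delta(\overline{m}, y)$, and asserting $\neg \upsilon(\overline{i}, \overline{i})$ for each $i$ in that finite set.
In $\PA + \pi$, the formula $\theta(z)$ implies $z < \overline{m}$, and $f(G)(z) \leftrightarrow \upsilon(z, z)$ fails for every $z < \overline{m}$.
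Hence $T + \Con_\tau + \pi$ refutes $f_\tau(X)$.
This theory is consistent because $T$ is $\Sigma_1$-sound.
So $X \notin \QPL_\tau(T)$.
\end{proof}

The absence of equality is essential to our construction, since the map $g$ of Section 3.2 is not injective.
We conclude with the question that this leaves open.

\begin{prob}
Add equality to the modal language and interpret it as identity.
Is the monodic part of $\QPL_\ast(\PA)$ still recursively enumerable?
\end{prob}

\end{document}
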